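\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\St}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Counting stable scalar Allen--Cahn critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le recently proved that the Allen--Cahn functional on a bounded Lipschitz domain has finitely many stable critical points. We bound their number. If $V$ is the volume of the domain in units of the interface width, then there are at most $\exp(V^{C\log V})$ of them, where $C$ depends only on the dimension and the Lipschitz character. They form at most $e^{CV}$ totally ordered sets, and at most $e^{CV}$ of them have first eigenvalue larger than $\exp(-e^V)$. The last two bounds are optimal up to the value of $C$. The proof iterates the analytic Lyapunov--Schmidt reduction in a way that preserves monotonicity.
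\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

In this paper, we give explicit bounds for the number of stable critical points of the scalar Allen--Cahn functional. The bounds need no nondegeneracy or genericity assumption, and they depend on the domain only through its volume and its Lipschitz character.

\medskip

Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded connected Lipschitz domain and let $\e>0$. With $W(u)=(u^2-1)^2/2$, the Allen--Cahn functional is
\[
F_\e(u)=\int_\Omega\Big[\e|Du|^2+2\e^{-1}W(u)\Big]\,dx\qquad\text{for }u\in H^1(\Omega)\cap L^4(\Omega),
\]
and $F_\e=\infty$ elsewhere in $L^1(\Omega)$. By a \emph{solution} we mean a critical point of $F_\e$ with finite energy, that is, a weak solution of
\begin{equation}\label{pde}
-\e^2\Delta u+W'(u)=0\quad\text{in }\Omega,\qquad \p_\nu u=0\quad\text{on }\p\Omega .
\end{equation}
A solution $u$ is \emph{stable} if the first eigenvalue of its linearized operator,
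\[
\lambda_1(u)=\min\Big\{\int_\Omega\big[\e^2|D\psi|^2+W''(u)\psi^2\big]\,dx:\ \psi\in H^1(\Omega),\ \|\psi\|_{L^2(\Omega)}=1\Big\},
\]
is nonnegative. An \emph{$L^1$-local minimizer} is a function that minimizes $F_\e$ in some $L^1$-ball around it. Every such function is a stable solution.

\medskip

On convex domains, stable solutions are constant (Casten--Holland \cite{CH}, Matano \cite{Matano}). Nonconstant ones exist on dumbbell-shaped domains \cite{Matano, HV}. Kohn and Sternberg \cite{KS} produced $L^1$-local minimizers of $F_\e$ near each isolated local minimizer of the perimeter, and asked whether these are isolated. Le answered their question with the following theorem.

\begin{thm}[\cite{Le}, Theorem 1.4]\label{thm:Le}
For $0<\e<1$, equation \eqref{pde} has finitely many stable solutions. Each of them is isolated among all solutions in $L^\infty(\Omega)$ and in $L^1(\Omega)$, and every $L^1$-local minimizer of $F_\e$ is strict.
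\end{thm}

The proof in \cite{Le} is by compactness and contradiction. It gives no estimate for the number of stable solutions as $\e\to0$ or as $\Omega$ varies, and we know of no such estimate in the literature. Analyticity alone cannot provide one. Already in $\CC^2$, the number of isolated zeros of a holomorphic map is not controlled by its size (Cornalba--Shiffman \cite{CS}); the size controls only a coarse count that ignores small oscillations \cite{BPPSS}.

\medskip

Our estimates use the regularity of $\p\Omega$ only at the scale $\e$.

\begin{defn}
Let $\kappa\geq1$. We say that $\Omega$ is \emph{$\kappa$-Lipschitz at scale $\e$} if, for each $p\in\p\Omega$, the set $\Omega$ coincides in the ball $B(p,\e/\kappa)$ with the epigraph of a $\kappa$-Lipschitz function in some orthonormal coordinates.
\end{defn}

Each bounded Lipschitz domain has this property for all $0<\e<1$ with a single $\kappa$. We call a set of functions a \emph{chain} if it is totally ordered by the pointwise order.

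\begin{thm}[The number of stable critical points]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain that is $\kappa$-Lipschitz at scale $\e$. Let $\St$ be the set of stable solutions of \eqref{pde}, and put
\[
V=3+\e^{-n}|\Omega|.
\]
There is a constant $C=C(n,\kappa)$ with the following properties.
\begin{enumerate}
\item The set $\St$ has at most $\exp(V^{C\log V})$ elements. The same bound holds for the number of all solutions within $L^\infty$-distance $e^{-CV}$ of a given $u\in\St$.
\item The set $\St$ is the union of at most $e^{CV}$ chains, each of $L^\infty$-diameter at most $e^{-V}$.
\item For every $0<\lambda\leq1$,
\[
\#\{u\in\St:\lambda_1(u)\geq\lambda\}\leq e^{CV}\big(1+\log(1/\lambda)\big).
\]
In particular, at most $e^{(C+2)V}$ solutions satisfy $\lambda_1(u)\geq\exp(-e^V)$.
\end{enumerate}
\end{thm}

Part (i) makes the finiteness and the $L^\infty$-isolation in Theorem \ref{thm:Le} quantitative; the $L^1$ statements there follow from these two as in \cite[Section 4]{Le}. On a fixed Lipschitz domain, it shows that $F_\e$ has at most $\exp(\e^{-C|\log\e|})$ stable critical points for $0<\e<1/2$.

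\medskip

The factor $e^{CV}$ in parts (ii) and (iii) cannot be improved. Moreover, nearly exponential growth in $1/\e$ occurs on a fixed smooth domain.

\begin{thm}[Domains with many local minimizers]\label{thm:lower}
Let $n\geq2$.
\begin{enumerate}
\item There is $\kappa=\kappa(n)$ such that, for every $\e>0$ and every integer $m\geq2$, some domain with $|\Omega|\leq 2m\e^n$ that is $\kappa$-Lipschitz at scale $\e$ carries $2^m$ distinct $L^1$-local minimizers of $F_\e$ with $\lambda_1\geq1$. At least $2^m/(m+1)$ of them are pairwise unordered.
\item There are a bounded $C^\infty$ domain and $c>0$ such that, for all small $\e$, the functional $F_\e$ has at least $\exp(c\,\e^{-1}|\log\e|^{-4})$ distinct $L^1$-local minimizers.
\end{enumerate}
\end{thm}

It is natural to ask whether $\#\St\leq e^{CV}$ always holds. We do not prove this; see Remark~\ref{rem:final}.

\medskip
\noindent
{\bf Notation.} On $\CC^k$ and $\R^k$ we use the maximum norm $|\cdot|$ and the induced matrix norm $\|\cdot\|$, except that distances in $\Omega$ are Euclidean. Inequalities between vectors are componentwise, and $\one=(1,\dots,1)$. For an index set $J$, we write $x_J$ for a subvector and $A_J$ for a principal submatrix. The disc in $\CC$ with center $t$ and radius $r$ is $D(t,r)$. Unless stated otherwise, the positive constants $c, C$ depend only on $n$ and $\kappa$.

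\subsection*{Mechanism of the proof}
We first identify solutions with fixed points of a holomorphic map in about $V$ variables whose Jacobian has positive entries. The reduction borrows Nummelin's splitting of a Markov kernel \cite{Nu}. At a stable solution, freezing a fraction $1/s$ of the variables leaves a linearization whose inverse has norm at most $e^{Cs}$. We use this at all dyadic scales $s$, together with a Vitushkin-type covering bound for algebraic sets (see Yomdin--Comte \cite{YC}), to split $\St$ into $e^{CV}$ tiny clusters.

\medskip

Each cluster lies on an increasing analytic arc $\gamma$ and consists of zeros of a scalar function $h$. Such arcs appear in Jiang--Yu \cite{JY}, Hirsch--Smith \cite{HS} and Le \cite{Le}. If $h$ has many zeros, then it is very small, and the three circles theorem carries this smallness along $\gamma$ to a point where $h$ cannot be small. Ilyashenko \cite{Il} counted periodic solutions of Abel equations by this type of argument.

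\medskip

The difficulty is that $\gamma$ is a priori holomorphic only on discs of radius $e^{-CV}$, which would lead to the doubly exponential bound $\exp(e^{CV})$. We show that monotonicity allows $\gamma$ to be covered by only $V^{C\log V}$ discs of holomorphy. To do so, we cut $\gamma$ into polynomially many pieces, eliminate a fixed fraction of the variables on each piece, and repeat $O(\log V)$ times. The cutting uses P\'olya's factorization of linear differential equations \cite{Po}. The variables to be eliminated are selected as in the linear solver of Kyng, Lee, Peng, Sachdeva and Spielman \cite{KLPSS}.

\medskip

Section \ref{sec:red} contains the reduction to finitely many variables, and Section \ref{sec:cover} counts the clusters. The iterated Lyapunov--Schmidt reduction is the subject of Section \ref{sec:LS}. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Sections \ref{sec:count} and \ref{sec:lower}.

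\section{Critical points and a monotone finite-dimensional reduction}\label{sec:red}

This section rewrites \eqref{pde} as a finite system with positive couplings. A dilation leaves $V$, $\kappa$ and $\lambda_1$ unchanged, so \emph{we assume from now on that $\e=1$}. We use two standard facts, proved in \cite[Lemmas 2.1 and 2.4]{Le}: every solution satisfies $|u|\leq1$, and $\lambda_1(u)$ has a bounded positive eigenfunction.

\subsection{Splitting the Neumann resolvent}
For $\sigma>0$, let $R=(I-\sigma^2\Delta)^{-1}$ with the Neumann boundary condition. This operator is self-adjoint on $L^2(\Omega)$, preserves positivity, and satisfies $R1=1$.

There is $\sigma_0=\sigma_0(n,\kappa)>0$ such that the following holds for $\sigma\leq\sigma_0$ and $p\in\Omega$. If $0\leq v\in H^1(\Omega)$ and $\int_\Omega(\sigma^2Dv\cdot D\psi+v\psi)\geq0$ for all $0\leq\psi\in H^1(\Omega)$, then
\begin{equation}\label{harnack}
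\mathop{\rm ess\,inf}_{\Omega\cap B(p,5\sigma)}v\geq c\,\sigma^{-n}\int_{\Omega\cap B(p,5\sigma)}v .
\end{equation}
This is the weak Harnack inequality \cite[Theorem 8.18]{GT} with exponent $1$. Near $\p\Omega$, it is applied after flattening the boundary by a bi-Lipschitz shear and reflecting $v$ evenly.

Let $p_0,\dots,p_N$ be a maximal $\sigma$-separated subset of $\Omega$, and let $\omega_0,\dots,\omega_N$ be its Voronoi cells in $\Omega$. Then $\Omega\cap B(p_i,\sigma/2)\subset\omega_i\subset\overline{B(p_i,\sigma)}$, so $c\sigma^n\leq|\omega_i|\leq C\sigma^n$. Decreasing $\sigma_0$, we have $N\geq2$. Join $i$ and $j$ if $|p_i-p_j|\leq3\sigma$. The resulting graph is connected because $\Omega$ is; let $d(i,j)$ be its distance.

We identify $x\in\CC^{N+1}$ with the function equal to $x_i$ on $\omega_i$. Let $\Pi$ be the averaging projection, $(\Pi f)_i=|\omega_i|^{-1}\int_{\omega_i}f$.

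\begin{lem}\label{lem:split}
There is $\theta=\theta(n,\kappa)\in(0,1/2)$, independent of $\sigma\leq\sigma_0$, such that
\[
Rf\geq2\theta\,(\Pi f)_j\quad\text{on }\omega_i\qquad\text{whenever }0\leq f\in L^\infty(\Omega)\text{ and }d(i,j)\leq1 .
\]
\end{lem}

\begin{proof}
Let $w=R1_{\omega_j}$. Test its equation with $w$, and with a cutoff function that equals $1$ on $\omega_j$ and is supported in $B(p_j,2\sigma)$. The Cauchy--Schwarz inequality gives $|\omega_j|^2\leq C\sigma^n\int_{\omega_j}w$. By \eqref{harnack}, $w\geq c$ on $\omega_j$. Hence $\int_{\omega_j}Rf=\int_\Omega fw\geq c\int_{\omega_j}f$. Since $\omega_i\cup\omega_j\subset B(p_j,5\sigma)$, it remains to apply \eqref{harnack} to $Rf$.
\end{proof}

Put $R_0=R-\theta\Pi$. Then $R_01=1-\theta$, and for $f\geq0$ we have
\begin{equation}\label{R0}
R_0f\geq\tfrac12Rf\geq\theta\,(\Pi f)_j\quad\text{on }\omega_i\qquad\text{if }d(i,j)\leq1 .
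\end{equation}
In particular, $R_0$ preserves positivity and has norm $1-\theta$ on $L^\infty(\Omega;\CC)$.

\subsection{The reduced map}
Let $g(z)=z-\sigma^2W'(z)$. We now fix $\sigma=\sigma(n,\kappa)\leq\sigma_0$ so small that
\[
|g'(z)-1|\leq\theta/10\qquad\text{for }z\in\CC,\ |z|\leq5 .
\]
With this choice, $cV\leq N\leq CV$. Equation \eqref{pde} reads $u=Rg(u)=\theta\,\Pi g(u)+R_0g(u)$.

Let $\PP=\{x\in\CC^{N+1}:|x|<4\}$. For $x\in\PP$, the map $f\mapsto\theta x+R_0g(f)$ sends the closed ball of radius $5$ in $L^\infty(\Omega;\CC)$ to itself, with Lipschitz constant at most $1-9\theta/10$. Its fixed point $U(x)$ is holomorphic in $x$, and real for real $x$. Define
\[
T(x)=\Pi g(U(x)),\qquad G(x)=x-T(x),\qquad A(x)=(a_{ij}(x))=DT(x).
\]
Then $|G|\leq10$ on $\PP$. Writing $g_x$ for multiplication by $g'(U(x))$, we have
\begin{equation}\label{series}
DU(x)=\theta\sum_{m\geq0}(R_0g_x)^m,\qquad A(x)=\theta\sum_{m\geq0}\Pi g_x(R_0g_x)^m .
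\end{equation}
Thus $U$ is $2$-Lipschitz, and both $U$ and $T$ preserve order on real points.

If $u$ is a solution, then $x=\Pi g(u)$ lies in $[-1,1]^{N+1}$ and satisfies $U(x)=u$ and $G(x)=0$. In particular, $u\mapsto\Pi g(u)$ is injective on solutions. We set
\[
X=\{\Pi g(u):u\in\St\}.
\]

\begin{lem}[Properties of the reduced map]\label{lem:T}
Let $x\in\PP$ be real.
\begin{enumerate}
\item The matrix $A(x)$ is self-adjoint for $\langle y,z\rangle=\sum_i|\omega_i|y_iz_i$, and
\[
a_{ij}(x)\geq(\theta/2)^{1+d(i,j)}\geq e^{-CN}.
\]
\item There is $\rho_1=c/N\leq1$ such that $|a_{ij}(z)|\leq2a_{ij}(x)$ if $|x|\leq2$, $z\in\CC^{N+1}$ and $|z-x|<\rho_1$.
\item If $|x|\leq2$ and $x_i=2$, then $G_i(x)\geq c$.
\item If $x=\Pi g(u)$ with $u\in\St$, then $A(x)v\leq(1+\sigma^2\lambda_1(u))^{-1}v$ for some vector $v>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each operator $g_x(R_0g_x)^m$ is self-adjoint on $L^2(\Omega)$. For the lower bound, keep only the term $m=d(i,j)$ in \eqref{series}, and use \eqref{R0} and $g_x\geq1/2$.

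\medskip

(ii) Write $a_{ij}=\sum_mc_m$ according to \eqref{series}. We have $|c_m(z)|\leq(1-9\theta/10)^m$. By (i), the terms with $m>C'N$ therefore contribute at most $a_{ij}(x)/2$ if $C'$ is large. Also $|g_z|\leq(1+C|z-x|)g_x$ pointwise, so $|c_m(z)|\leq(1+C\rho_1)^{m+1}c_m(x)$. For $m\leq C'N$, this is at most $\frac32c_m(x)$ if $N\rho_1$ is small.

\medskip

(iii) The function $U(2\cdot\one)$ is a constant $z$. Since $U(\one)=1$ and $DU\,\one\geq\theta$, we have $z\geq1+\theta$. From $z=2\theta+(1-\theta)g(z)$ we get $\theta(2-g(z))=\sigma^2W'(z)\geq c$. As $T$ preserves order, $G_i(x)\geq2-g(z)$.

\medskip

(iv) Let $\phi>0$ be the first eigenfunction, and put $v=\Pi g_x\phi\leq2\Pi\phi$. The eigenvalue equation reads $\phi=Rg_x\phi+\sigma^2\lambda_1R\phi$. Lemma \ref{lem:split} gives $R\phi\geq\theta v$, so
\[
\phi\geq\theta(1+\sigma^2\lambda_1)v+R_0g_x\phi .
\]
Iterating, we find $\phi\geq(1+\sigma^2\lambda_1)DU(x)v$. Applying $\Pi g_x$ gives the claim.
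\end{proof}

We will use the implicit function theorem in the following quantitative form.

\begin{lem}\label{lem:IFT}
Let $\Lambda\geq100$. Let $\Phi(y,z)\in\CC^l$ be holomorphic, with $|\Phi|\leq\Lambda$, on the ball of radius $1/\Lambda$ about $(y^*,z^*)\in\CC^k\times\CC^l$. Assume that
\[
|\Phi(y^*,z^*)|\leq\Lambda^{-9},\qquad\|D_z\Phi(y^*,z^*)^{-1}\|\leq\Lambda .
\]
Then, for $|y-y^*|<\Lambda^{-9}$, the equation $\Phi(y,z)=0$ has exactly one solution $z=\chi(y)$ with $|z-z^*|\leq\Lambda^{-5}$. The map $\chi$ is holomorphic and $\Lambda^4$-Lipschitz, and it is real for real data.
\end{lem}

\begin{proof}
On the ball of radius $1/(2\Lambda)$, Cauchy's estimates give $\|D\Phi\|\leq2\Lambda^2$ and $\|D^2\Phi\|\leq16\Lambda^3$. Hence $z\mapsto z-D_z\Phi(y^*,z^*)^{-1}\Phi(y,z)$ is a $\frac12$-contraction on $\{|z-z^*|\leq\Lambda^{-5}\}$, and it moves $z^*$ by at most $\Lambda^{-5}/2$. Its fixed point satisfies $\|D\chi\|\leq2\Lambda\cdot2\Lambda^2$.
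\end{proof}

\section{Clusters of stable critical points}\label{sec:cover}

In this section, we cover $X$ by $e^{CN}$ sets of exponentially small diameter. The first step turns stability into invertibility.

\begin{lem}[Freezing a sparse set of variables]\label{lem:net}
There is a constant $C_1\geq5$ with the following property. For every $x\in X$ and every integer $s\geq1$, there is an index set $E(x,s)$ with at most $1+CN/s$ elements such that
\[
\|(I-A_J(x))^{-1}\|\leq e^{C_1s}\qquad\text{for every index set $J$ disjoint from }E(x,s).
\]
\end{lem}

\begin{proof}
Let $E_0$ be a maximal set of indices with mutual graph distances greater than $2s$. The graph balls of radius $s$ about its points are disjoint. By connectedness, $\#E_0\leq1+2N/s$.

Let $J_0$ be the complement of $E_0$, and let $v$ be given by Lemma \ref{lem:T}(iv). Each $i\in J_0$ is within distance $2s$ of some $k\in E_0$. Since $v_k\geq a_{ki}v_i$,
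\[
\sum_{j\in J_0}a_{ij}v_j\leq v_i-a_{ik}v_k\leq(1-a_{ik}a_{ki})v_i\leq(1-e^{-C's})v_i .
\]
Thus $A_{J_0}$ has spectral radius at most $1-e^{-C's}$. It is self-adjoint, so $w=(I-A_{J_0})^{-1}\one\geq0$ satisfies $\langle\one,w\rangle\leq e^{C's}\langle\one,\one\rangle$. Hence $w_i>se^{C's}$ for at most $CN/s$ indices. Add these indices to $E_0$ to obtain $E(x,s)$. If $J$ is disjoint from $E(x,s)$, then
\[
\sum_{m\geq0}A_J^m\one\leq w_J\leq se^{C's}\one .
\]
As $A_J$ has nonnegative entries, this is the required bound.
\end{proof}

Next comes a Vitushkin-type bound. We include its classical proof (see \cite{YC}) because the dependence on $k$ matters. It uses Milnor's theorem \cite{Mi}: a subset of $\R^k$ defined by polynomial equations of degree at most $d$ has at most $d(2d-1)^{k-1}$ connected components.

\begin{lem}\label{lem:grid}
Let $P:\R^k\to\R^{k-m}$ be a polynomial map of degree at most $d$, where $d\geq1$, and let $0$ be a regular value of $P$. For $0<\delta\leq1$, the set $\{P=0\}\cap[-2,2]^k$ can be covered by $(4d)^k(14/\delta)^m$ cubes of side $\delta$.
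\end{lem}

\begin{proof}
The manifold $Z=\{P=0\}$ has dimension $m$. After a generic translation, the grid of mesh $\delta$ therefore has no face of codimension greater than $m$ that meets $Z$. In each closed grid cube meeting $Z\cap[-2,2]^k$, choose a face of least dimension that meets $Z$. The relative interior of this face contains a whole component of the intersection of $Z$ with the affine span of the face. In codimension $j\leq m$, there are at most $\binom kj(7/\delta)^j$ such affine spans. Each contains at most $(2d)^k$ components, and each face belongs to $2^j$ cubes. Summing over $j$ gives the bound.
\end{proof}

\begin{prop}[The number of clusters]\label{prop:cover}
For each $K\geq1$, the set $X$ is the union of at most $e^{C_KN}$ sets of diameter at most $e^{-KN}$, where $C_K$ depends only on $n$, $\kappa$ and $K$.
\end{prop}

\begin{proof}
We may assume that $K\geq9C_1+2$. We claim that, for an integer $1\leq s\leq N$, every $Y\subset X$ of diameter at most $e^{-Ks}$ splits into at most
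\begin{equation}\label{step}
\exp\Big(C_K\Big[\frac Ns\log(2s)+s\Big]\Big)
\end{equation}
sets of diameter at most $e^{-2Ks}$. The proposition follows from this claim. Indeed, we cover $[-1,1]^{N+1}$ by $(3e^K)^{N+1}$ cubes of side $e^{-K}$ and apply the claim for $s=1,2,4,\dots$ up to $N$. The brackets in \eqref{step} have sum at most $CN$.

\medskip

To prove the claim, fix $x^*\in Y$ and sort the points $x\in Y$ according to the set $E'=E(x,s^2)$. Since $\#E'\leq CN/s$, there are at most $(1+1/s)^{N+1}s^{CN/s}$ classes. So it suffices to treat one class $Y'$. Put $E=E(x^*,s)\cup E'$, and let $J$ be its complement. Then
\[
k:=\#E\leq CN/s,\qquad m:=\#E'\leq1+CN/s^2 .
\]
If $J$ or $E\setminus E'$ is empty, the corresponding use of Lemma \ref{lem:IFT} below is omitted.

Apply Lemma \ref{lem:IFT} to $G_J$ at $x^*$ with $\Lambda=e^{C_1s}$. It gives a map $\chi$ on the ball of radius $r=\Lambda^{-9}\geq4e^{-Ks}$ about $x^*_E$, and $x_J=\chi(x_E)$ for all $x\in Y$. On this ball, set
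\[
\Phi(y)=G_{E\setminus E'}(y,\chi(y)).
\]
Let $x\in Y'$. Then $\Phi(x_E)=0$. The derivative of $\Phi$ at $x_E$ in the variables $E\setminus E'$ is the Schur complement of $I-A_J(x)$ in $I-A_{J'}(x)$, where $J'$ is the complement of $E'$. Its inverse is a submatrix of $(I-A_{J'}(x))^{-1}$, so it has norm at most $e^{C_1s^2}$.

Put $\Lambda'=e^{Ks^2}$. The Taylor polynomial of degree $d$ of $\Phi$ at $x_E^*$ differs from $\Phi$ by at most $10\cdot2^{-d}$ on the ball of radius $r/2$. Hence there is a real polynomial map $P$ of degree $d\leq CKs^2$ with $|P-\Phi|\leq(\Lambda')^{-9}$ on that ball. By Sard's theorem, we may choose its constant term so that $0$ is a regular value. Cauchy's estimate gives $\|DP(x_E)-D\Phi(x_E)\|\leq(\Lambda')^{-8}$. So Lemma \ref{lem:IFT} applies to $P$ at $x_E$ with constant $\Lambda'$, and $P$ has a real zero within distance
\[
(\Lambda')^{-5}\leq\delta:=e^{-3Ks}
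\]
of $x_E$. Assign $x$ to a cube from Lemma \ref{lem:grid} that contains this zero.

If $x,x'\in Y'$ are assigned to the same cube, then $|x_E-x'_E|\leq3\delta$, so $|x-x'|\leq3\delta\Lambda^4\leq e^{-2Ks}$. The number of cubes is at most $(4d)^k(14/\delta)^m$, which is bounded by \eqref{step}.
\end{proof}

\section{The iterated Lyapunov--Schmidt reduction along a monotone arc}\label{sec:LS}

This section shows that an increasing arc defined by equations with positive couplings is covered by few discs of holomorphy. It does not use the previous sections, and all constants in it are absolute.

\begin{defn}\label{def:sys}
Let $N\geq0$ and $M\geq\max\{N,2\}$ be integers. A \emph{monotone system of type $(N,M)$} consists of a real analytic curve $\gamma=(\gamma_0,\dots,\gamma_N):[a,b]\to\R^{N+1}$ with $\gamma_0(t)=t$, and of functions $G_1,\dots,G_N$ that are holomorphic on
\[
\{z\in\CC^{N+1}:|z-\gamma(t)|<1\text{ for some }t\in[a,b]\}
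\]
and real at real points. We require the following for all $t\in[a,b]$.
\begin{enumerate}
\item $G_i(\gamma(t))=0$ and $|G_i|\leq e^M$ for $1\leq i\leq N$.
\item $e^{-M}\leq\gamma_j'(t)\leq e^M$ and $\gamma_j(b)-\gamma_j(a)\leq1$ for $0\leq j\leq N$.
\item For $1\leq i\leq N$, $0\leq j\leq N$ and $j\neq i$, the function $a_{ij}:=-\p_jG_i$ satisfies
\[
a_{ij}(\gamma(t))\geq e^{-M},\qquad|a_{ij}(z)|\leq2a_{ij}(\gamma(t))\quad\text{if }|z-\gamma(t)|<1 .
\]
\end{enumerate}
A closed interval $I\subset[a,b]$ is \emph{good} if, for every $t\in I$, the germ of $\gamma$ at $t$ extends holomorphically to $D(t,|I|)$ and satisfies $|\gamma-\gamma(t)|<1$ there.
\end{defn}

\begin{prop}[Few discs of holomorphy]\label{prop:discs}
For a monotone system of type $(N,M)$, the interval $[a,b]$ is the union of at most $M^{C\log M}$ good intervals.
\end{prop}

\subsection{Oscillation of the diagonal derivatives}
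Differentiating $G_i(\gamma(t))=0$ gives
\begin{equation}\label{balance}
\p_iG_i(\gamma)\,\gamma_i'=\sum_{j\neq i}a_{ij}(\gamma)\,\gamma_j' .
\end{equation}
All terms on the right are positive. Keeping the one with $j=0$, we get $\p_iG_i(\gamma)\geq e^{-2M}$. For a fixed $i\geq1$, put
\[
y_k(t)=\frac1{k!}\,\p_i^{k+1}G_i(\gamma(t)),\qquad q_i(t)=\max\Big\{1,\ \sup_{k\geq1}\Big|\frac{y_k(t)}{y_0(t)}\Big|^{1/k}\Big\}.
\]
Thus $1/q_i$ is the scale, in the $i$th variable, below which $\p_iG_i$ has small relative variation. It may be exponentially small at some points, but the next lemma shows that this is rare.

\begin{lem}\label{lem:osc}
For $1\leq i\leq N$, we have $\int_a^bq_i\,\gamma_i'\,dt\leq CM^4$.
\end{lem}

\begin{proof}
We use $s=\gamma_i(t)$ as the variable. It ranges over an interval of length at most $1$. Cauchy's estimates give $|y_k|\leq(k+1)e^M$ and $|\p_i^{k+1}a_{ij}(\gamma)|\leq2(k+1)!\,a_{ij}(\gamma)$. By the chain rule and \eqref{balance},
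\[
\Big|\frac{dy_k}{ds}-(k+1)y_{k+1}\Big|\leq2(k+1)\sum_{j\neq i}a_{ij}\frac{\gamma_j'}{\gamma_i'}=2(k+1)y_0 .
\]
Also $|y_k|\leq(k+1)e^{3M}y_0$. In particular, the indices $k>M$ contribute at most $C$ to $q_i$.

Set $w_k=100^{-k}y_k$. Since $e^3<100$, we have $100(M+1)|w_{M+1}|\leq Cw_0$. Therefore $w=(w_0,\dots,w_M)$ solves a linear system
\[
w_k'=100(k+1)w_{k+1}+\beta_kw_0\quad(0\leq k<M),\qquad w_M'=\beta_Mw_0,
\]
with continuous coefficients $|\beta_k(s)|\leq C$. Write it as $w'=H(s)w$, where $\|H\|\leq CM$.

\medskip

Divide the range of $s$ into at most $CM$ intervals of length at most $c/M$, and consider one of them. Let $Y(s)$ be the fundamental matrix that equals $I$ at its left endpoint. If $c$ is small, then $\|Y-I\|\leq1/20$. We can then factor
\[
Y=LB,\qquad\|L-I\|\leq1/10,\qquad\|B-I\|\leq1/10,
\]
with $L$ lower triangular with unit diagonal and $B$ upper triangular. Indeed, let $Z_-$ be the strictly lower triangular part of a matrix $Z$, and let $Z_+=Z-Z_-$. The map $Z\mapsto Y-I-Z_-Z_+$ is a contraction of $\{\|Z\|\leq1/10\}$, and its fixed point gives $L=I+Z_-$ and $B=I+Z_+$. The factors are rational in the entries of $Y$, so they are $C^1$ in $s$.

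The vector $L^{-1}w$ solves the linear system with matrix
\[
B'B^{-1}=L^{-1}HL-L^{-1}L' .
\]
The left side is upper triangular with diagonal entries $B_{kk}'/B_{kk}$. The right side has the same entries as $H$ above the diagonal. Hence the functions $v_k=(L^{-1}w)_k/B_{kk}$ satisfy
\[
v_k'=\mu_kv_{k+1}\quad(0\leq k<M),\qquad v_M'=0,\qquad\text{where }\mu_k=100(k+1)\frac{B_{k+1,k+1}}{B_{kk}}\geq1 .
\]
By Rolle's theorem and downward induction, $v_k$ either vanishes identically or has at most $M-k$ zeros. So each $v_k$ has at most $M$ intervals of monotonicity.

\medskip

We have $|v_k|\leq Ce^M$ and $v_0\geq\tau:=e^{-2M}/2$. Let $\hat q=\max\{1,\max_{1\leq k\leq M}|v_k/v_0|^{1/k}\}$. Since $L$ is lower triangular, $|w_k|\leq2\max_{j\leq k}|v_j|\leq4\hat q^{\,k}w_0$. Thus $q_i\leq C\hat q$.

If $\hat q>1$ and the maximum is attained at $k$, then $\max\{|v_{k-1}|,\tau\}\leq\hat q^{\,k-1}v_0=|v_k|/\hat q$. Therefore, in all cases,
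\[
\hat q\leq1+\sum_{k=0}^{M-1}\frac{|v_k'|}{\max\{|v_k|,\tau\}} .
\]
Over an interval of monotonicity of $v_k$, the $k$th term has integral at most $2+2\log(Ce^M/\tau)\leq CM$. So $\int\hat q\,ds\leq CM^3$ on each of our $CM$ intervals, and the lemma follows.
\end{proof}

\subsection{Eliminating a fixed fraction of the variables}

\begin{lem}\label{lem:elim}
Consider a monotone system of type $(N,M)$ with $N\geq1$. Then $[a,b]$ is the union of at most $CM^6$ intervals $I$ with the following property. There is a monotone system on $[0,1]$ of type $(N',6M)$, with $N'\leq7N/8$, whose good intervals are sent to good intervals of $\gamma$ by the increasing affine map of $[0,1]$ onto $I$.
\end{lem}

\begin{proof}
Let $\eta=c/M$ with $c$ small. The constants implicit in $O(\cdot)$ below do not depend on $c$. By Lemma \ref{lem:osc}, we can divide $[a,b]$ into at most $CM^6$ intervals $I$ such that
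\[
|I|\leq\eta,\qquad\int_Iq_i\,\gamma_i'\,dt\leq\eta\quad\text{for }1\leq i\leq N .
\]
Fix one of them, $I=[\alpha,\beta]$, and put $r_j=\gamma_j(\beta)-\gamma_j(\alpha)\in(0,\eta]$.

\medskip
\noindent
\emph{Step 1: the equations are almost linear near this piece.} Let
\[
\Delta=\{z\in\CC^{N+1}:|z_j-\gamma_j(\alpha)|<20r_j\text{ for all }j\}.
\]
For $i\geq1$, choose $t_i\in I$ with $q_i(t_i)r_i\leq\eta$, and set
\[
\bar d_i=\p_iG_i(\gamma(t_i)),\qquad\bar a_{ij}=a_{ij}(\gamma(t_i)),\qquad S_i=\sum_{j\neq i}\bar a_{ij}r_j .
\]
Points of $\Delta$ satisfy $|z_j-\gamma_j(t_i)|\leq21r_j\leq21\eta$. By Definition \ref{def:sys}(iii) and Cauchy's estimate,
\begin{equation}\label{offdiag}
a_{ij}=\bar a_{ij}(1+O(\eta)),\qquad|\p_j\p_iG_i|=|\p_ia_{ij}|\leq4\bar a_{ij}\qquad\text{on $\Delta$, for }j\neq i .
\end{equation}
Move from $\gamma(t_i)$ to a point of $\Delta$, first in the $i$th variable and then in the others. The definition of $q_i$ controls the first move, and \eqref{offdiag} controls the second. We obtain
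\[
\p_iG_i=\bar d_i(1+O(\eta))+O(S_i)\qquad\text{on }\Delta .
\]
Integrating \eqref{balance} over $I$ now gives $r_i\bar d_i(1+O(\eta))+O(r_iS_i)=S_i(1+O(\eta))$. Since $r_i\leq\eta$, it follows that $r_i\,\p_iG_i=S_i(1+O(\eta))$ on $\Delta$.

Introduce coordinates $\zeta$ by $z_j=\gamma_j(\alpha)+r_j\zeta_j$, and put $\Psi_i(\zeta)=G_i(z)/S_i$. Let $p_{ij}=\bar a_{ij}r_j/S_i$ for $j\neq i$, and $p_{ii}=0$. Then $\Psi(0)=0$, and on $\{|\zeta|<20\}$,
\begin{equation}\label{markov}
\p_i\Psi_i=1+O(\eta),\qquad-\p_j\Psi_i=p_{ij}(1+O(\eta))\quad(j\neq i),\qquad\sum_{j=0}^Np_{ij}=1 .
\end{equation}
Both $\bar a_{ij}$ and $r_j/r_0$ lie in $[e^{-M},e^M]$. Hence $p_{ij}\geq e^{-4M}/N\geq e^{-5M}$ for $j\neq i$.

\medskip
\noindent
\emph{Step 2: choice of the variables.} There is $J\subset\{1,\dots,N\}$ such that
\begin{equation}\label{DD}
\#J\geq N/8,\qquad\sum_{j\in J}p_{ij}\leq1/2\quad\text{for all }i\in J .
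\end{equation}
To see this, put each index into a random set $J_0$ independently with probability $1/4$. Let $J$ consist of those $i\in J_0$ with $\sum_{j\in J_0}p_{ij}\leq1/2$. This sum is independent of the event $i\in J_0$, and its mean is at most $1/4$. By Markov's inequality, each $i$ belongs to $J$ with probability at least $1/8$.

\medskip
\noindent
\emph{Step 3: elimination.} Let $E=\{0,\dots,N\}\setminus J$ and $|\zeta_E|<3$. By \eqref{markov} and \eqref{DD}, the map $\zeta_J\mapsto\zeta_J-\Psi_J(\zeta_E,\zeta_J)$ is a $\frac23$-contraction on $\{|\zeta_J|\leq12\}$, and its value at $0$ has norm at most $4$. So $\Psi_J=0$ has exactly one solution $\zeta_J=\chi(\zeta_E)$ in this ball, and $\chi$ is holomorphic. The curve $\gamma|_I$ lies in $\{\zeta\in[0,1]^{N+1}\}$, hence on the graph of $\chi$.

Let $\tilde\gamma$ be the $\zeta_E$-component of this curve, parametrized by $\zeta_0\in[0,1]$, and put
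\[
\tilde G_i(\zeta_E)=\Psi_i(\zeta_E,\chi(\zeta_E))\qquad\text{for }i\in E\setminus\{0\}.
\]
We have $|\tilde G_i|\leq36$ and $\tilde\gamma_j'=\gamma_j'r_0/r_j\in[e^{-2M},e^{2M}]$. So conditions (i) and (ii) of Definition \ref{def:sys} hold with $6M$ in place of $M$.

For condition (iii), let $j\in E$ with $j\neq i$. Compute $D\chi$ by a Neumann series. By \eqref{markov}, this expresses $-\p_j\tilde G_i$ as the sum, over $l\geq0$ and $k_1,\dots,k_l\in J$, of the weights
\[
p_{ik_1}p_{k_1k_2}\cdots p_{k_lj},
\]
each multiplied by $l+1$ factors of the form $1+O(\eta)$. Let $b_l$ be the sum of the weights for a given $l$, and let $b_*=\sum_lb_l$. Then $b_*\geq b_0=p_{ij}\geq e^{-5M}$, and $b_l\leq2^{1-l}$ by \eqref{DD}. We split the sum at $l=100M$. If $c$ is small, then on $\{|\zeta_E|<3\}$,
\[
|\p_j\tilde G_i+b_*|\leq\sum_{l\geq0}b_l\big[(1+C\eta)^{l+1}-1\big]\leq\frac{b_*}8+\sum_{l>100M}3\Big(\frac34\Big)^l\leq\frac{b_*}4 .
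\]
This gives condition (iii).

Finally, suppose that $\tilde\gamma$ extends holomorphically to a disc on which it stays within distance $1$ of its value at the center. There $|\tilde\gamma|<2$, so $(\tilde\gamma,\chi(\tilde\gamma))$ extends $\gamma$. In the coordinates $z$, this extension stays within distance $13\eta<1$ of its value at the center. Thus good intervals are sent to good intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discs}]
If $N=0$, then $\gamma(t)=t$ and $[a,b]$ is good. Repeated use of Lemma~\ref{lem:elim} reaches this case after at most $\ell\leq C\log M$ rounds. The number of intervals produced is at most $\prod_{j<\ell}C(6^jM)^6\leq M^{C\log M}$.
\end{proof}

\section{Counting stable critical points}\label{sec:count}

We return to the map $G$ of Section \ref{sec:red} and prove Theorem \ref{thm:main}. In this section, $J=\{1,\dots,N\}$. We solve $G_J=0$ and follow the resulting arc until the remaining equation $G_0=0$ visibly fails.

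\begin{lem}[The arc through a stable critical point]\label{lem:arc}
There is $\rho=e^{-CN}$ with the following property. Let $u\in\St$, $x=\Pi g(u)$ and $a=x_0$. Then there is a real analytic curve $\gamma:[a,b]\to[-1,2]^{N+1}$ with
\[
\gamma(a)=x,\qquad\gamma_0(t)=t,\qquad G_J(\gamma)=0,\qquad e^{-CN}\leq\gamma_j'\leq e^{CN},
\]
such that $\gamma$ and $h=G_0\circ\gamma$ satisfy the following.
\begin{enumerate}
\item The germ of $\gamma$ at each $t\in[a,b]$ extends to a holomorphic map $D(t,\rho)\to\PP$.
\item The extension is increasing on $(a-\rho,a+\rho)$, and every real zero $x'$ of $G$ with $|x'-x|<\rho$ equals $\gamma(x'_0)$.
\item $h'(a)\geq c\min\{\lambda_1(u),1\}$.
\item Either $h(b)\geq c$ or $h'(b)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:T}(i), there is $\alpha=e^{-CN}$ with $a_{ij}\geq2\alpha$ at all real points of $\PP$. Call $y\in[-2,2]^{N+1}$ \emph{regular} if $G_J(y)=0$ and there is a vector $v$ with
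\[
v_0=1,\qquad\alpha\leq v_i\leq1/\alpha,\qquad(A(y)v)_i\leq v_i\quad\text{for }i\in J .
\]
At a regular point, $A_Jv_J\leq(1-2\alpha^2)v_J$, so $\|(I-A_J)^{-1}\|\leq\alpha^{-4}$. Apply Lemma \ref{lem:IFT} with $\Lambda=100\alpha^{-4}$, and put $\rho=\Lambda^{-9}$. Near $y$, the set $\{G_J=0\}$ is a holomorphic curve $\gamma$, parametrized by $t=\gamma_0\in D(y_0,\rho)$ and staying within $\Lambda^{-5}$ of $y$.

For real $t$ in this disc, Cauchy's estimate shows that $A_J(\gamma(t))v_J\leq(1-\alpha^2)v_J$. Hence
\begin{equation}\label{tangent}
\gamma_J'=\sum_{m\geq0}A_J^m(a_{i0})_{i\in J}\geq2\alpha\one,\qquad h'=1-\sum_{j=0}^Na_{0j}\gamma_j' .
\end{equation}
If $h'(t)\geq-1$, then \eqref{tangent} gives $\gamma_j'(t)\leq1/\alpha$. If also $|\gamma(t)|\leq2$, then $\gamma(t)$ is again regular, with $v=\gamma'(t)$.

\medskip

Now let $v$ be the vector of Lemma \ref{lem:T}(iv), normalized by $v_0=1$. Since $v_i\geq a_{i0}$ and $a_{0i}v_i\leq1$, the point $x$ is regular. This gives (ii). We pair the identity $(I-A(x))\gamma'(a)=(h'(a),0,\dots,0)$ with $v$ and use self-adjointness:
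\[
|\omega_0|\,h'(a)=\langle(I-A(x))v,\gamma'(a)\rangle\geq\frac{\sigma^2\lambda_1(u)}{1+\sigma^2\lambda_1(u)}\,|\omega_0| .
\]
This proves (iii).

As long as $h'\geq-1$ and $|\gamma|\leq2$, the curve consists of regular points and can be continued by the fixed amount $\rho$. Since $\gamma_0(t)=t$, there is a first $b\in(a,2]$ at which $h'(b)=-1$ or $\gamma_i(b)=2$ for some $i$. In the second case, Lemma \ref{lem:T}(iii) gives $G_i(\gamma(b))\geq c$. Then necessarily $i=0$, and $h(b)\geq c$. This proves (i) and (iv).
\end{proof}

\begin{prop}[The size of a cluster]\label{prop:zeros}
In Lemma \ref{lem:arc}, suppose that $h$ has at least $k$ zeros in $D(a,\rho/10)$, counted with multiplicity. Then $k\leq\exp(N^{C\log N})$. If $\lambda_1(u)\geq\lambda$, where $0<\lambda\leq1$, then also $k\leq C(N+\log(1/\lambda))$.
\end{prop}

\begin{proof}
For $t\in[a,b]$, let $r(t)$ be the largest $r\leq1$ such that the germ of $\gamma$ at $t$ extends to a holomorphic map $D(t,r)\to\PP$. The function $r$ is $1$-Lipschitz and $r\geq\rho$. On $D(t,r(t))$, we have $|h|\leq10$. Put
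\[
m(t)=\frac1{10}\sup_{D(t,r(t)/10)}|h| .
\]
Divide $h$ by the Blaschke factors of the $k$ zeros in the disc $D(a,r(a))$. Each factor has modulus at most $1/4$ on $D(a,r(a)/10)$, so
\begin{equation}\label{small}
m(a)\leq4^{-k}.
\end{equation}
If $\lambda_1(u)\geq\lambda$, then Lemma \ref{lem:arc}(iii) and Cauchy's estimate give $m(a)\geq c\rho\lambda$. This proves the second assertion.

\medskip

For the first assertion, consider the curve $\rho_1^{-1}\gamma(\rho_1t)$ and the functions $\rho_1^{-1}G_i(\rho_1z)$, $i\in J$, where $\rho_1=c/N$ is from Lemma \ref{lem:T}(ii). Cut the curve into at most $CN^2$ arcs on which each coordinate increases by at most $1$. By Lemmas \ref{lem:T} and \ref{lem:arc}, each arc gives a monotone system of type $(N,M)$ with $M\leq CN$. Proposition \ref{prop:discs} then shows that $[a,b]$ is the union of $L\leq N^{C\log N}$ intervals $I$ on which $r\geq|I|$. Therefore
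\[
\int_a^b\frac{dt}{r(t)}\leq L .
\]

Let $t_0=a$ and $t_{j+1}=\min\{b,\,t_j+r(t_j)/10\}$. Each step before the last contributes at least $1/11$ to this integral, so $b$ is reached in at most $11L+1$ steps. The disc $D(t_{j+1},r(t_{j+1})/10)$ lies in $D(t_j,r(t_j)/4)$. Since $\log4/\log10>1/2$, Hadamard's three circles theorem gives $m(t_{j+1})\leq m(t_j)^{1/2}$. Together with \eqref{small}, this yields
\[
\log\frac1{m(b)}\geq2^{-11L-1}\,k\log4 .
\]
On the other hand, $m(b)\geq c\rho$ by Lemma \ref{lem:arc}(iv) and Cauchy's estimate. We conclude that $k\leq CN\,2^{11L}\leq\exp(N^{C\log N})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $cV\leq N\leq CV$. Choose $K=K(n,\kappa)$ so that $e^{-KN}<\rho/10$ and $2e^{-KN}\leq e^{-V}$. By Proposition \ref{prop:cover}, $X$ is the union of at most $e^{CV}$ sets $Y$ of diameter at most $e^{-KN}$.

Fix such a set $Y$ and any $x\in Y$. By Lemma \ref{lem:arc}(ii), the points of $Y$ lie on the increasing arc through $x$, and their parameters are distinct zeros of $h$ in $D(a,\rho/10)$. Since $U$ preserves order and is $2$-Lipschitz, $U(Y)$ is a chain of diameter at most $e^{-V}$. This proves (ii).

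Proposition \ref{prop:zeros} gives $\#Y\leq\exp(N^{C\log N})$, and summing over $Y$ proves the first statement in (i). If $u'$ is any solution with $\|u'-u\|_{L^\infty(\Omega)}<\rho/20$, then $|\Pi g(u')-\Pi g(u)|<\rho/10$. So these solutions also correspond to distinct zeros of $h$ in $D(a,\rho/10)$, which proves the second statement.

For (iii), we only count the sets $Y$ for which $U(Y)$ contains some $u$ with $\lambda_1(u)\geq\lambda$. Taking $x=\Pi g(u)$ in Proposition \ref{prop:zeros}, we get $\#Y\leq C(N+\log(1/\lambda))$. Summing over these sets finishes the proof.
\end{proof}

\section{Domains with many local minimizers}\label{sec:lower}

In this section, we prove Theorem \ref{thm:lower} by the classical method of sub- and supersolutions. We keep the normalization $\e=1$. A function $w\in H^1(\Omega)$ with $|w|\leq1$ is a \emph{subsolution} if
\[
\int_\Omega\big[Dw\cdot D\psi+W'(w)\psi\big]\,dx\leq0\qquad\text{for all }0\leq\psi\in H^1(\Omega).
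\]
It is a \emph{supersolution} if $-w$ is a subsolution.

\begin{lem}[Independent cells]\label{lem:cells}
Let $\Omega_1,\dots,\Omega_m$ be disjoint open subsets of a bounded Lipschitz domain $\Omega$. For each $k$, let $w_k$ be a subsolution that equals $-1$ outside $\Omega_k$ and is positive on a set of positive measure. Then, for each $S\subset\{1,\dots,m\}$, there is an $L^1$-local minimizer $u_S$ of $F_1$ with
\[
u_S\geq w_k\quad\text{for }k\in S,\qquad u_S\leq-w_k\quad\text{for }k\notin S .
\]
These $2^m$ functions are distinct, and those with $\#S=\lfloor m/2\rfloor$ are pairwise unordered.
\end{lem}

\begin{proof}
If $S$ is empty or contains every index, take the constant $-1$ or $1$, respectively. Otherwise, put
\[
\underline u=-1+\sum_{k\in S}(1+w_k),\qquad\overline u=1-\sum_{k\notin S}(1+w_k).
\]
Since $W'(\pm1)=0$ and the sets $\Omega_k$ are disjoint, $\underline u$ is a subsolution, $\overline u$ is a supersolution, and $\underline u\leq\overline u$. Let $u=u_S$ minimize $F_1$ among the functions between them.

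We use $R$ and $g$ from Section \ref{sec:red}. As $g$ is increasing on $[-1,1]$, the function $Rg(u)$ also lies between $\underline u$ and $\overline u$. It is the unique minimizer of
\[
v\mapsto\int_\Omega\Big[|Dv|^2+2W(u)+2W'(u)(v-u)+\sigma^{-2}(v-u)^2\Big]\,dx .
\]
This functional dominates $F_1(v)$ when $|v|\leq1$, with equality at $v=u$. Hence $u=Rg(u)$, and $u$ is a solution.

By \eqref{harnack} and connectedness, the difference between a supersolution and a smaller subsolution is either zero or bounded below by a positive constant. Applied to $u$ and $-1$, this gives $u>-1$. Since $\underline u=-1$ on some $\Omega_k$, we have $u\neq\underline u$. In the same way, $u\neq\overline u$. So $\underline u+\tau\leq u\leq\overline u-\tau$ for some $\tau>0$.

Let $v$ have finite energy, and put $\hat v=\max\{\underline u,\min\{v,\overline u\}\}$ and $\xi=v-\hat v$. The sub- and supersolution inequalities and $W''\geq-2$ give
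\[
F_1(v)-F_1(u)\geq F_1(v)-F_1(\hat v)\geq\int_\Omega\big[|D\xi|^2-2\xi^2\big]\,dx .
\]
We have $|\{\xi\neq0\}|\leq\|v-u\|_{L^1(\Omega)}/\tau$. The H\"older and Sobolev inequalities give
\[
\int_\Omega\xi^2\,dx\leq C_\Omega\,|\{\xi\neq0\}|^{1/n}\,\|\xi\|^2_{H^1(\Omega)} .
\]
Hence $F_1(v)\geq F_1(u)$ if $\|v-u\|_{L^1(\Omega)}$ is small.

Finally, if $k\in S\setminus S'$, then $u_S>0>u_{S'}$ on $\{w_k>0\}$. This proves the last assertion.
\end{proof}

The first example is a row of dumbbells in the spirit of \cite{Matano, HV}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Place $m$ unit cubes $\Omega_1,\dots,\Omega_m$ in a row with gaps $\delta$. Join consecutive ones by cubes of side $\delta$ attached at the centers of their faces. The resulting domain $\Omega$ has $|\Omega|\leq2m$, and it is $\kappa$-Lipschitz at scale $1$ with $\kappa=\kappa(n,\delta)$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $m$.

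On a unit cube $Q$, let $w$ minimize $F_1$ under the conditions $|w|\leq1$, $\int_Qw\geq0$, and $w=-1$ on the two central openings of side $\delta$. Since $n\geq2$, the $H^1$-capacity of the openings tends to zero, so the minimum is $o(1)$. By the Poincar\'e inequality, $\|1-w\|_{L^n(Q)}=o(1)$. Thus the constraint on the mean is inactive, and the constraint $|w|\leq1$ can be removed by truncation. So $w$ satisfies the weak equation for all test functions vanishing on the openings.

For a bounded $0\leq\psi\in H^1(Q)$, test with $\psi\min\{(1+w)/\tau,1\}$ and let $\tau\to0$. This shows that $w$ is a subsolution on $Q$. Its copies on the cubes $\Omega_k$, extended by $-1$, satisfy the hypotheses of Lemma \ref{lem:cells}. Note that $\binom m{\lfloor m/2\rfloor}\geq2^m/(m+1)$.

\medskip

It remains to estimate $\lambda_1(u)$ for $u=u_S$. Let $\psi\in H^1(\Omega)$. On $\Omega_k$ we have $1-u^2\leq2(1-w_k)$, so the H\"older and Sobolev inequalities give
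\[
\int_{\Omega_k}(1-u^2)\psi^2\,dx\leq o(1)\|\psi\|^2_{H^1(\Omega_k)} .
\]
Let $P$ be the small cube that follows $\Omega_k$, and let $P'\subset\Omega_k$ be its mirror image. Then
\[
\int_P\psi^2\,dx\leq2\int_{P'}\psi^2\,dx+C\delta^2\int_{P\cup P'}|D\psi|^2\,dx\leq o(1)\|\psi\|^2_{H^1(\Omega_k\cup P)} .
\]
Since $W''(u)=4-6(1-u^2)$, summing these estimates gives $\lambda_1(u)\geq1$ for a small $\delta=\delta(n)$.
\end{proof}

For the second example, we show that a very shallow bulge of a tube supports a subsolution. We write $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{lem}[A shallow bulge]\label{lem:bulge}
There is an absolute constant $C_2$ with the following property. Let $H\geq1$, $0<\mu\leq1/(200H^2)$ and $\ell\geq C_2\log(1/\mu)$. Suppose that $\Omega$ coincides with $\{|x'|<\varrho(|x_1|)\}$ in the slab $\{|x_1|<\ell\}$, where $\varrho\leq H$ is smooth and positive, and $\varrho'\leq-\mu H$ on $[\ell/4,3\ell/4]$. Then there is a subsolution that is positive for $|x_1|\leq\ell/4$ and equals $-1$ for $|x_1|\geq3\ell/4$.
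\end{lem}

\begin{proof}
Let $\delta=\mu/20$ and $P(z)=(1-z^2)^2-\delta(2z-z^3)$. The first zero $z_\delta$ of $P$ in $[-1,1]$ is simple, and $1-z_\delta$ is comparable to $\sqrt\delta$. Also $P(z)\geq c((1+z)^2+\delta)$ on $[-1,0]$, and $P(z)\geq c(z_\delta-z)(z_\delta-z+\sqrt\delta)$ on $[0,z_\delta]$. So the solution of
\[
\Phi'=\sqrt{P(\Phi)},\qquad\Phi(0)=0,
\]
increases from $-1$ to $z_\delta$ on an interval $[s_-,s_+]$ with $|s_\pm|\leq C\log(1/\delta)$. Extend $\Phi$ by constants. It is $C^1$ at $s_+$, and on $(s_-,s_+)$ it satisfies $\Phi''=W'(\Phi)+\delta(3\Phi^2-2)/2$ and $|\Phi''|\leq2$. Put
\[
w(x)=\Phi\big(\ell/2+\mu|x'|^2/2-|x_1|\big)
\]
in the slab, and $w=-1$ elsewhere. If $C_2$ is large, then the region $\{-1<w<z_\delta\}$ lies in $\{\ell/4<|x_1|<3\ell/4\}$. In this region,
\[
\Delta w-W'(w)=\frac\delta2(3\Phi^2-2)+\mu^2|x'|^2\Phi''+(n-1)\mu\Phi'\geq\mu\Big[\frac{3\Phi^2-2}{40}-\frac1{100}+\Phi'\Big].
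\]
The bracket is positive if $\Phi^2\geq5/6$. Otherwise $\Phi'\geq1/10$, and it is positive again.

Where this region meets $\p\Omega$, the derivative $\p_\nu w$ is a positive multiple of $\Phi'\cdot(\varrho'+\mu|x'|)\leq0$. On the part of the boundary of $\{w>-1\}$ inside $\Omega$, the outward derivative of $w$ is also nonpositive. Finally, $W'(z_\delta)<0$ and $W'(-1)=0$. Integration by parts over $\{w>-1\}$ now shows that $w$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Start with a smooth bounded convex domain that coincides with $\{|x'|<1\}$ for $-1<x_1<2$. Fix an even function $\beta\in C_c^\infty(-1,1)$ with $0\leq\beta\leq1$ and $\beta'\leq-1$ on $[1/4,3/4]$. For $k\geq2$, put
\[
\ell_k=k^22^{-k},\qquad a_k=\exp(-k^{3/2}),\qquad m_k=\lfloor2^{k-1}k^{-4}\rfloor .
\]
Since $\sum_k2\ell_km_k<1$, we can choose pairwise disjoint intervals in $(0,1)$, with $m_k$ of them of length $2\ell_k$ for each $k$. Over such an interval with center $\xi$, replace the radius $1$ by
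\[
1+a_k\ell_k\,\beta\big((x_1-\xi)/\ell_k\big).
\]
The resulting domain $\Omega$ is $C^\infty$, because $\sum_ka_k\ell_k^{1-j}<\infty$ for every $j$.

Let $2^{-k-1}<\e\leq2^{-k}$ with $k$ large. In $\Omega/\e$, Lemma \ref{lem:bulge} applies to each of the $m_k$ bulges of generation $k$, with
\[
H=2/\e,\qquad\mu=a_k/H,\qquad\ell=\ell_k/\e\geq k^2 .
\]
Indeed, $\mu H^2\to0$ and $\log(1/\mu)\leq2k^{3/2}$ for large $k$. After scaling back, Lemma \ref{lem:cells} gives $2^{m_k}\geq\exp(c\,\e^{-1}|\log\e|^{-4})$ distinct $L^1$-local minimizers of $F_\e$ on $\Omega$.
\end{proof}

\begin{rem}\label{rem:final}
We close with an extension and two questions that remain open.
\begin{enumerate}
\item The proof of Theorem \ref{thm:main} applies to every even polynomial $W$ with $W'(1)=0$ and $W'>0$ on $(1,\infty)$, with constants that also depend on $W$.
\item We do not know whether $\#\St\leq e^{CV}$, or even whether $\#\St\leq\exp(V^C)$. By Theorem \ref{thm:main}, these bounds can fail only through a very long chain of solutions that lie within $e^{-V}$ of one another and satisfy $\lambda_1<\exp(-e^V)$. The factor $\log V$ in the exponent comes from the number of rounds of elimination in Proposition \ref{prop:discs}.
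\item The domains in Theorem \ref{thm:lower}(i) depend on $\e$. On a fixed Lipschitz domain, at most $\exp(C\e^{-n})$ stable solutions are pairwise unordered. The proof of Theorem \ref{thm:lower}(ii) gives a domain with $\exp(\e^{-1+o(1)})$ such solutions. We have not determined the optimal power of $\e$ for a fixed domain.
\end{enumerate}
\end{rem}

\end{document}
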